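# One identity for the unified formalism of second-order field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Prieto-Martínez and Román-Roy that four forms of the unified field equations of a second-order field theory are equivalent. The only computation is one application of the Leibniz rule. The resulting identity also gives the Legendre map and the Euler–Lagrange equations. The original statement leaves two conventions implicit; we state them and show by examples that they are necessary.

## 1. Introduction

Prieto-Martínez and Román-Roy [PR] gave a Skinner–Rusk formalism for second-order field theories, using the symmetric multimomenta of Saunders and Crampin [SC]. Their main theorem [PR, Theorem 1] says that four forms of the field equations agree on holonomic sections. These are (i)–(iv) in Section 2. They also show that the equations single out a unique Legendre map [PR, Proposition 2 and §3.3].

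**Known proofs.** The proof in [PR] expands the equations in coordinates three times: for sections, for their canonical lifts, and for multivector fields. It also uses two tangency computations. Each expansion produces $m=\dim M$ extra equations, whose redundancy is asserted without calculation.

The shortest route I know of combines the first of these expansions with a general theorem of Gaset, Prieto-Martínez and Román-Roy [GPR, Theorem 1]. They remove the extra equations by a splitting argument and prove (i)⇔(iii) by comparing coordinate expansions. They construct the multivector field of (iv) only along the image of the section. Related formalisms of arbitrary order are treated in [CLMV], [V] and [KM].

**What is new.** We derive the whole theorem from the pointwise identity (3) below.

| Step | In [PR] and [GPR] | Here |
|---|---|---|
| (i)⇔(iii) | Comparison of two expansions | Definition of pull-back |
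| Local equations for sections and for multivector fields | Separate expansions | Coefficients of (3) |
| The $m$ extra equations | Asserted redundant, or removed by a further argument | Do not arise |
| Legendre map and Euler–Lagrange equations | Tangency computations | Substitution in (3) |
| The field in (iv) | Constructed only along the section | Constructed on the whole space |

Section 3 contains the complete proof. It uses only exterior calculus and partitions of unity. Sections 4 and 5 are not needed for it: they give two stronger forms of (iv), and counterexamples to the literal reading of the original statement.

Writing a Cartan form as the Lagrangian plus multiples of contact forms is a classical idea, going back to Lepage. Griffiths [Gr] and Gotay [Go] developed it, and Capriotti [C] and Quijón and Capriotti [QC] used it to construct unified formalisms. I claim no novelty for that idea. The simplification comes from keeping the contact forms after differentiating, and then evaluating on a single tangent plane on which they vanish.

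## 2. Setting and statement

Let $\pi:E\to M$ be a smooth bundle with fibres of dimension $n\ge1$. Let $\eta$ be a volume form on the $m$-manifold $M$, and let $L\in C^\infty(J^2\pi)$. We use adapted coordinates $(x^i,u^\alpha)$ with $\eta=dx^1\wedge\dots\wedge dx^m$. Put $\eta_i=i(\partial_i)\eta$, so that $dx^k\wedge\eta_i=\delta^k_i\eta$.

We suppress the fibre index $\alpha$: for instance, $p^iu_i$ means $p^i_\alpha u^\alpha_i$. The jet coordinates $u_{ij},u_{ijk}$ are symmetric, repeated indices run over all their values, and $D_k$ is the total derivative. Define $L_u$, $L^i$ and $L^{ij}=L^{ji}$ by
$$dL\equiv L_u\,du+L^i\,du_i+L^{ij}\,du_{ij}\pmod{dx^1,\dots,dx^m}.$$

### The unified space

A point of $W=J^3\pi\times_{J^1\pi}J^2\pi^\ddagger$ is a pair $(j^3_x\phi,[\omega])$. Here
$$\omega=p\,\eta+p^i\,du\wedge\eta_i+p^{ij}\,du_i\wedge\eta_j,\qquad p^{ij}=p^{ji},$$
is an $m$-covector at $j^1_x\phi$, taken modulo $\eta$. Thus $W$ has coordinates $(x^i,u,u_i,u_{ij},u_{ijk},p^i,p^{ij})$.

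Each class has exactly one representative with $(j^1\phi)^*\omega=L\eta$ at $x$. Pulling this representative back to $W$ defines the forms
$$\Theta=(L-p^iu_i-p^{ij}u_{ij})\,\eta+p^i\,du\wedge\eta_i+p^{ij}\,du_i\wedge\eta_j,\qquad \Omega=-d\Theta .$$
Our $W,\Theta,\Omega$ are $\mathcal W_r,\Theta_r,\Omega_r$ in [PR]. In their notation,
$$p^{ij}=\frac{p^{1_i+1_j}}{n(ij)},\qquad L^{ij}=\frac1{n(ij)}\frac{\partial L}{\partial u_{1_i+1_j}},$$
where $n(ij)$ is $1$ for $i=j$ and $2$ otherwise.

Put $P^i=L^i-D_jL^{ij}$, a local function on $J^3\pi$, and define
$$W_c=\{p^{ij}=L^{ij}\},\qquad W_L=\{p^{ij}=L^{ij},\ p^i=P^i\}.$$
We prove below that these sets do not depend on the coordinates. Hence $W_L$ is the graph of a map $J^3\pi\to J^2\pi^\ddagger$, the *Legendre map*.

### Contact planes

A section of $W\to M$ is *holonomic* if its projection to $J^3\pi$ has the form $j^3\phi$. Equivalently, it annihilates the contact forms
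$$\theta=du-u_k\,dx^k,\qquad\theta_i=du_i-u_{ik}\,dx^k,\qquad\theta_{ij}=du_{ij}-u_{ijk}\,dx^k .$$

A *contact plane* is an $m$-plane in $T_wW$, transverse to the fibre over $M$, on which these forms vanish. It has a unique basis $X_1,\dots,X_m$ with $dx^i(X_k)=\delta^i_k$. We identify the plane with $X=X_1\wedge\dots\wedge X_m$. The contact condition says exactly that
$$X_kf=D_kf\quad\text{for every function $f$ on }J^2\pi. \tag{1}$$
The remaining components $X_ku_{ijl}$, $X_kp^i$, $X_kp^{ij}$ are free. So the contact planes, viewed as linear maps $\partial_k\mapsto X_k$, form an affine bundle over $W$.

A smooth section of this bundle is a *semiholonomic* multivector field. It is locally decomposable and transverse, and all its integral sections are holonomic. It is *holonomic* if it is also integrable. It is *holonomic on* a submanifold if it is tangent to that submanifold and integrable there. The classes of multivector fields in [PR] consist of multiples by nowhere vanishing functions; we use the representative with $\eta(X)=1$.

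For a section $\psi$, its canonical lift is $\Lambda^m\psi'=T\psi(\partial_1)\wedge\dots\wedge T\psi(\partial_m)$.

### The theorem

**Theorem.** *Let $L$ be any second-order Lagrangian, regular or singular. The submanifolds $W_c$ and $W_L$ are independent of the coordinates. For a holonomic section $\psi$ of $W\to M$, the following are equivalent.*

*(i) $\psi^*i(Z)\Omega=0$ for every vector field $Z$ on $W$.*

*(ii) $\psi$ takes values in $W_c$, and its components satisfy*
$$\frac{\partial p^i}{\partial x^i}=L_u,\qquad\frac{\partial p^{ij}}{\partial x^j}=L^i-p^i .$$

*(iii) $i(\Lambda^m\psi')(\Omega\circ\psi)=0$.*

*(iv) $\psi$ is an integral section of a semiholonomic multivector field $X$ on $W$, tangent to $W_L$, which is holonomic and satisfies $i(X)\Omega=0$ on some submanifold $W_f$ with $\psi(M)\subset W_f\subset W_L$.*

*In particular, every holonomic solution lies in the graph of the Legendre map.*

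**The two conventions.** The printed item (ii) of [PR] does not mention $W_c$, although the proof there treats that constraint as given. The printed item (iv) does not mention $W_f$. The convention that multivector solutions are holonomic and solve the equation on a submanifold $W_f$ is introduced just before Theorem 1 of [PR]. The construction in [GPR] likewise uses the image of the section as this submanifold.

Without these conventions the printed statement is false. Section 5 shows that $W_c$ cannot be omitted, and that $W_f$ cannot in general be enlarged, even for hyperregular $L$.

## 3. Proof of the theorem

**Step 1: the identity.** Since $\theta\wedge\eta_i=du\wedge\eta_i-u_i\eta$ and $\theta_i\wedge\eta_j=du_i\wedge\eta_j-u_{ij}\eta$, we have
$$\Theta=L\eta+p^i\,\theta\wedge\eta_i+p^{ij}\,\theta_i\wedge\eta_j .$$
Because $dx^k\wedge\eta=0$, we also have
$$d(\theta\wedge\eta_i)=-\theta_i\wedge\eta,\qquad d(\theta_i\wedge\eta_j)=-\theta_{ij}\wedge\eta,\qquad d(L\eta)=(L_u\theta+L^i\theta_i+L^{ij}\theta_{ij})\wedge\eta .$$
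The Leibniz rule gives
$$\Omega=\theta\wedge(dp^i\wedge\eta_i-L_u\eta)+\theta_i\wedge\big(dp^{ij}\wedge\eta_j+(p^i-L^i)\eta\big)+\theta_{ij}\wedge(p^{ij}-L^{ij})\eta. \tag{2}$$

On a contact plane $X$ the contact forms vanish, $\eta(X)=1$, and $(df\wedge\eta_i)(X)=X_if$ for every function $f$. Therefore
$$\boxed{\ \Omega(\,\cdot\,,X_1,\dots,X_m)=(X_ip^i-L_u)\,\theta+(X_jp^{ij}+p^i-L^i)\,\theta_i+(p^{ij}-L^{ij})\,\theta_{ij}.\ } \tag{3}$$
The left side is $\pm i(X)\Omega$. The forms $\theta,\theta_i,\theta_{ij}$ $(i\le j)$ are linearly independent, and $p^{ij}-L^{ij}$ is symmetric. So $i(X)\Omega=0$ if and only if
$$X_ip^i=L_u,\qquad X_jp^{ij}=L^i-p^i,\qquad p^{ij}=L^{ij}. \tag{4}$$
Call a contact plane satisfying (4) a *solution plane*.

**Step 2: the Legendre map.** The first two equations of (4) can always be solved for the free components $X_kp^i$ and $X_kp^{ij}$. Hence $W_c$ is the set of points that carry a solution plane.

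By (1), a contact plane at a point of $W_c$ is tangent to $W_c$ exactly when $X_kp^{ij}=D_kL^{ij}$. The second equation of (4) then reads $p^i=P^i$, and the first can still be solved. Hence $W_L$ is the set of points that carry a solution plane tangent to $W_c$. Neither description involves coordinates.

**Step 3: (i)⇔(iii)⇔(ii).** Put $Y_k=T\psi(\partial_k)$ and $Y=\Lambda^m\psi'$. By the definition of pull-back,
$$\psi^*i(Z)\Omega=\Omega(Z,Y_1,\dots,Y_m)\,\eta .$$
This proves (i)⇔(iii). Since $\psi$ is holonomic, $Y$ is a contact plane at each point. As $Y_kf=\partial(f\circ\psi)/\partial x^k$, the equations (4) for $Y$ are exactly (ii). This proves (iii)⇔(ii).

**Step 4: (iii)⇔(iv).** If (iv) holds, then $X\circ\psi=Y$, which gives (iii).

Conversely, assume (iii). By (ii), $\psi$ lies in $W_c$, so the planes $Y$ are solution planes tangent to $W_c$. By Step 2, $\psi(M)\subset W_L$.

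The contact planes tangent to $W_L$ form an affine bundle over $W_L$. Indeed, $W_L$ is a graph over $J^3\pi$, so tangency just prescribes $X_kp^i$ and $X_kp^{ij}$ as affine functions of the free components $X_ku_{ijl}$.

A section of an affine bundle, given over a closed embedded submanifold, extends to the whole base: extend it locally and use a partition of unity. So extend $Y$ from $\psi(M)$ to $W_L$ as a field of contact planes tangent to $W_L$. Then extend it to $W$ as a field of contact planes. The resulting $X$ satisfies (iv) with $W_f=\psi(M)$. ∎

## 4. Complements

### The Lagrangian formalism

Identify $W_L$ with $J^3\pi$. The pull-back of $\Theta$ to $W_L$ is the Poincaré–Cartan form
$$\Theta_L=L\eta+P^i\,\theta\wedge\eta_i+L^{ij}\,\theta_i\wedge\eta_j ,$$
and the pull-back of $\Omega$ is $\Omega_L=-d\Theta_L$.

**Corollary.** *For a contact plane $X$ tangent to $W_L$,*
$$i(X)\Omega=0\iff i(X)\Omega_L=0\iff X_iP^i=L_u. \tag{5}$$
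*Projection to $E$ is a bijection from the holonomic solutions $\psi$ onto the solutions $\phi$ of the Euler–Lagrange equations*
$$L_u-D_iL^i+D_iD_jL^{ij}=0.$$

*Proof.* For such a plane, the right side of (3) reduces to $(X_iP^i-L_u)\theta$. The forms $\theta^\alpha$ remain independent on $TW_L$, which proves (5). Every $\phi$ has exactly one holonomic lift to $W_L$. Along that lift, $X_iP^i=L_u$ is the Euler–Lagrange equation. ∎

This gives the correspondence with the Lagrangian formalism in [PR, §4], for sections and for multivector fields along $W_L$ at once.

### Stronger forms of (iv)

As in [PR], $L$ is *regular* if its Legendre map is a submersion. It is *hyperregular* if that map also has a global section.

Call a closed submanifold $S\subset W_L$ *final* if the affine spaces of solution planes tangent to $S$ are nonempty and of constant dimension along $S$.

**Proposition.** *Let $\psi$ be a holonomic solution, projecting to the section $\phi$ of $E$.*

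*(a) If $E$ is covered by one adapted chart, the field in (iv) can be chosen holonomic on all of $W$. In particular, this is always possible locally.*

*(b) If $S$ is final and contains $\psi(M)$, the field in (iv) can be chosen tangent to $S$, with $i(X)\Omega=0$ on all of $S$. If $L$ is regular, one may take $S=W_L$.*

*Proof.* (a) Fix the free components of $X$ by
$$X_ku_{ijl}=(\partial_k\partial_i\partial_j\partial_l\phi)(x),\qquad X_k(p^{ij}-L^{ij})=0,\qquad X_k(p^i-P^i)=0 .$$
This field is tangent to $W_L$. Its local integral sections are the holonomic sections for which $u-\phi$ is a polynomial of degree at most $3$, and $p^{ij}-L^{ij}$ and $p^i-P^i$ are constant. One such section passes through each point, so $X$ is integrable. The section $\psi$ is one of them.

(b) The solution planes tangent to $S$ are cut out by consistent affine equations of constant rank, so they form an affine bundle over $S$. In Step 4, first extend $Y$ to a section of this bundle, and then continue as before.

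Now let $L$ be regular. The Jacobian of $(L^{ij},P^i)$ with respect to the second- and third-order jet coordinates is surjective and block triangular. Its square block $\partial L^{ij}/\partial u_{kl}$ is therefore invertible, and so the block $\partial P^i/\partial u_{jkl}$ is surjective. Hence the $n$ affine equations $X_iP^i=L_u$ have rank $n$ everywhere, already in the unknowns $X_1u_{jkl}$. By (5), $W_L$ is final. ∎

For singular $L$, the constraint algorithm repeatedly replaces a submanifold by the set of its points that carry a solution plane tangent to it. No point of $\psi(M)$ is ever discarded, because $Y$ is such a plane. So whenever the algorithm ends at a final submanifold, (b) applies there to every solution.

## 5. The conventions are necessary

### Example 1: the constraint in (ii)

Take $m=n=1$ and $L=\frac12u_{11}^2$. Let $\psi$ be the holonomic section with $u=x^2$ and $p^1=p^{11}=0$. Both differential equations in (ii) hold. But $p^{11}=0\ne2=L^{11}$, so (i) fails.

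### Example 2: the submanifold in (iv)

By Step 2, a semiholonomic field never satisfies $i(X)\Omega=0$ on all of $W$. One might still expect to take $W_f=W_L$ for regular $L$. This fails even locally.

On $M=\mathbb R^2$, with coordinates $x,y$ and two real fields $u,v$, take
$$L=u_{xx}v_{yy}+u_{xy}v_{xy}-2u_{yy}v_{xx}+uv .$$
The Legendre map has the following components.

| Field | $L^{xx}$ | $L^{xy}$ | $L^{yy}$ | $P^x$ | $P^y$ |
|---|---|---|---|---|---|
| $u$ | $v_{yy}$ | $\frac12v_{xy}$ | $-2v_{xx}$ | $-\frac32v_{xyy}$ | $\frac32v_{xxy}$ |
| $v$ | $-2u_{yy}$ | $\frac12u_{xy}$ | $u_{xx}$ | $\frac32u_{xyy}$ | $-\frac32u_{xxy}$ |

These are nonzero multiples of ten distinct jet coordinates. The Legendre map is thus a linear surjection, and $L$ is hyperregular.

For both fields $D_xP^x+D_yP^y=0$, so the Euler–Lagrange equations are $u=v=0$. The only holonomic solution, even locally, is the zero section $\psi_0$.

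If $X$ is holonomic and satisfies $i(X)\Omega=0$ on $W_f$, then a local solution passes through every point of $W_f$. Hence $W_f\subset\psi_0(M)$. So the choice $W_f=\psi(M)$ in Step 4 is the largest possible in general. The example also shows that parts (a) and (b) of the Proposition cannot always be achieved by the same field.

### Example 3: integrability away from $W_f$

One might instead ask for $X$ to be integrable on all of $W$, while imposing the equation only on $W_f$. Part (a) achieves this in a chart. Globally there is a topological obstruction.

Let $M=S^4$, and let $E$ be the real rank-four bundle underlying the quaternionic Hopf line bundle. Its Pontryagin class $p_1(E)\in H^4(S^4;\mathbb Z)\cong\mathbb Z$ is nonzero [MS, §20]. Take $L=0$ and let $\psi$ be the zero solution.

An integrable field tangent to $W_L$, with $\psi$ as an integral section, would make $\psi(M)$ a leaf of a foliation of $W_L\cong J^3\pi$. The normal bundle of a leaf is flat, since foliation charts give it locally constant transition matrices. As $S^4$ is simply connected, this normal bundle would be trivial.

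But the normal bundle is the vector bundle
$$J^3\pi\cong\bigoplus_{k=0}^3\operatorname{Sym}^kT^*M\otimes E\cong\operatorname{Sym}^3(T^*M\oplus\mathbb R)\otimes E\cong E^{\oplus35},$$
because $T^*S^4\oplus\mathbb R$ is trivial of rank five. Its first Pontryagin class is $35\,p_1(E)\neq0$, a contradiction.
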